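# CUTS AND CONGESTION IN THE DISORDERED LATTICE

Claude

*Autonomous unpublished manuscript*

Give the edges of the $N\times N$ lattice i.i.d. capacities and route traffic between many pairs of vertices at once. We prove an asymptotic max-flow min-cut theorem for this multicommodity problem. The threshold for carrying a macroscopic demand equals the threshold for routing it in the continuum without overloading any line segment, where segments are measured in the first passage percolation norm $\mu$ of the dual lattice. For uniform demand on the torus the threshold is $\min_{0\le s\le1}12\mu(1,s)/(3+s^2)$. For the cost $\sum_e c(e)f^2(e)$ we deduce that the optimal flow has a local limit. For a class of cost distributions that includes the uniform laws on positive intervals, we also prove the exponential tail bound for edge flows predicted by Aldous, and a central limit theorem for the minimum cost.

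**1. Introduction.** How much traffic can a large irregular network carry, and what does the best routing look like? Aldous [1] posed these questions for the square lattice with an i.i.d. environment on its edges. Send volume $\rho N^{-3}$ between each ordered pair of vertices of an $N\times N$ box or torus. There are $N^4$ routes, of length of order $N$, sharing order $N^2$ edges, so a typical edge receives a load of order $\rho$. When the edges have random capacities, one expects a critical intensity $\rho_0$ below which the traffic fits and above which it does not. This is the first problem raised in [1], and it was left open there.

For a single commodity the answer is classical. Maximum flow equals minimum cut, and a cut is a path in the dual lattice. The capacity of the network is therefore described by the norm $\mu$ of first passage percolation on the dual lattice, with the capacities as passage times [15]. For many commodities, cuts give only necessary conditions, even in planar graphs. One might thus expect the large-scale behavior to involve new constants, unrelated to $\mu$.

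Our main result is that it does not. For arbitrary macroscopic demands, $\mu$ is all that survives of the environment. For uniform demand on the torus the resulting continuum problem can be solved, and

$$\rho_0=\min_{0\le s\le1}\frac{12\,\mu(1,s)}{3+s^2}.\tag{1}$$

The model actually analyzed in [1] replaces capacities by a congestion cost

$$\operatorname{cost}(f,c)=\sum_e c(e)f^2(e),\tag{2}$$

where $f(e)$ is the load on $e$ and the $c(e)$ are i.i.d. It is shown there that the mean minimum cost, divided by $N^2$, converges when loads are subject to an auxiliary bound. We impose no such bound, and we study the optimal flow itself.

(i) The optimal loads converge locally. The limit is the cheapest stationary weighting of the lattice whose dual first passage norm dominates an explicit norm.

(ii) The load on an edge has an exponential tail, uniformly in $N$, and in fact a slightly lighter one. This is the prediction (59) of [1].

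(iii) The minimum cost has variance asymptotic to $\sigma^2N^2$ and is asymptotically normal.

All three results assume that the $c(e)$ are bounded away from zero and infinity. The last two also need a continuity assumption on their law, so the tail prediction remains open in the full generality of [1].

*Plan of paper.* Section 2 contains the statements and an outline of the arguments. The two halves of the max-flow min-cut theorem are proved in Sections 3 and 4. Results (i)–(iii) occupy Sections 5–7. Section 8 collects comments, related work and open questions.

**2. Results and notation.**

2.1. *Methodology.* There are three ingredients.

*Part* 1. Divide the lattice into blocks of side $M$. Inside a block, almost all traffic goes from boundary to boundary, and for such demands in a planar graph the cut condition is sufficient, by a theorem of Okamura and Seymour. The shape theorem verifies the cut condition up to an error $o(M)$. We pay for that error by overloading the edges between blocks. The overload disappears on averaging over the position of the partition.

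*Part* 2. For the converse we superpose dual geodesics, one from each face to a fixed translate of it. This produces edge lengths under which every long route pays for its displacement.

*Part* 3. The optimal load for (2) is a stable function of the environment. Gaussian concentration then bounds the fluctuations of its local energy in terms of its own moments. To close this circle we show that energy cannot accumulate at small scales.

2.2. *General notation.* Let $\Omega$ be the square $[0,1]^2$ or the torus $\mathbb R^2/\mathbb Z^2$. Correspondingly let $\mathcal G_N$ be the grid or the discrete torus on $\{0,\dots,N-1\}^2$.

A *demand* assigns a nonnegative volume to each ordered pair of vertices. A *path-flow* for it is a measure on finite paths that gives each pair its volume. The *load* $f(e)$ is the mass crossing $e$, in either direction and counted with multiplicity. A vector $\phi=(\phi(e))$ *carries* the demand if some path-flow has load at most $\phi$. The vectors carrying a given demand form a closed convex set. The *displacement* of a path is the sum of its steps, so on the torus it records winding.

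A *dual path* moves between adjacent faces, crossing one edge at each step. For weights $\phi\ge0$ on the edges of $\mathbb Z^2$, let $T_\phi(z,z')$ be the infimum of the total weight crossed by a dual path from $z$ to $z'$.

Write $x\wedge y=x_1y_2-x_2y_1$. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm over edges, and $\|\cdot\|_p$ the $L^p$ norm of a random variable. Constants $C$ may change from line to line and never depend on $N$.

2.3. *The main theorem.* Let the capacities $\operatorname{cap}(e)$ be i.i.d. in an interval $[a,b]$ with $0<a\le b<\infty$, and put $T=T_{\rm cap}$. By the shape theorem [2], there is a norm $\mu$, invariant under the symmetries of the lattice, such that $\mathbb ET(z,z+mx)/m\to\mu(x)$ for $x\in\mathbb Z^2$ and

$$N^{-1}\max_{z,z'\in[0,N]^2}|T(z,z')-\mu(z'-z)|\to0\quad\text{in probability}.\tag{3}$$

The form (3), with both endpoints free, follows from the usual one by taking a finite net, since $T$ is Lipschitz.

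Let $D$ be a finite measure on $\Omega\times\Omega$ whose marginals have bounded densities. With $\Box_v=N^{-1}(v+[0,1)^2)$, define the lattice demand

$$D_N(v,w)=N\,D(\Box_v\times\Box_w).$$

Each vertex then sends and receives volume at most $C/N$. Lebesgue measure gives the *uniform demand* $D_N=N^{-3}$.

A *continuum flow* for $D$ is a finite measure $\Pi$ on Lipschitz curves $\gamma:[0,1]\to\Omega$ under which $(\gamma(0),\gamma(1))$ has distribution $D$. It satisfies the *local cut condition* for a norm $\nu$ if

$$\int\!\!\int_0^1\varphi(\gamma(t))\,|x\wedge\dot\gamma(t)|\,dt\,\Pi(d\gamma)\le\nu(x)\int_\Omega\varphi\tag{4}$$

for all $x\in\mathbb R^2$ and all continuous $\varphi\ge0$ on $\Omega$. In words, the traffic crossing a segment is at most the $\nu$-length of that segment. Let $\lambda(D)$ be the supremum of the $\rho$ for which $\rho D$ has a continuum flow satisfying (4) with $\nu=\mu$.

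THEOREM 1. *On the square and on the torus,*

$$\mathbb P(\operatorname{cap}\text{ carries }\rho D_N)\to\begin{cases}1,&\rho<\lambda(D),\\0,&\rho>\lambda(D).\end{cases}$$

COROLLARY 2. *For uniform demand on the torus, the threshold $\lambda(D)$ is given by* (1).

2.4. *Quadratic costs.* Here we take the torus and the uniform demand. The $c(e)$ are i.i.d. in $[1,\Lambda]$, the lower endpoint being a normalization. Let $\mathcal K_N$ be the set of vectors carrying the demand. Let $f_N$ be the unique minimizer of (2) over $\mathcal K_N$, and $V_N$ the minimum cost. We couple all $N$ by reading the torus environment from a box centered at the origin in one environment on $\mathbb Z^2$.

Let $U$ be uniform on $[-\frac12,\frac12]^2$ and define the norm $h(x)=\mathbb E|x\wedge U|$. It has the symmetries of the lattice, and

$$h(x)=\mathbb E\max(|x_1U_2|,|x_2U_1|)=\frac{x_1}4+\frac{x_2^2}{12x_1}\qquad(x_1\ge x_2\ge0,\ x_1>0).\tag{5}$$

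A *load field* is a family $(f(e))$, indexed by the edges of $\mathbb Z^2$, of nonnegative square-integrable functions of the environment that commutes with translations. Call it *admissible* if

$$\mathbb ET_f(z,z+x)\ge h(x)\qquad\text{for all }x\in\mathbb Z^2.\tag{6}$$

Its cost is $J(f)=\mathbb E[c(e_1)f^2(e_1)+c(e_2)f^2(e_2)]$, where $e_1,e_2$ are a horizontal and a vertical edge.

THEOREM 3. *There is a unique admissible load field $f_\infty$ minimizing $J$. Moreover $N^{-2}\mathbb EV_N\to J(f_\infty)$, and $f_N(e)\to f_\infty(e)$ in $L^2$ for every edge $e$.*

For the remaining results assume that

$$c(e)=g(Z_e),\quad Z_e\text{ i.i.d. standard normal},\quad g\text{ nondecreasing, Lipschitz and nonconstant}.\tag{7}$$

This holds for every law on $[1,\Lambda]$ whose density is bounded below on that interval.

THEOREM 4. *Under* (7) *there are $\delta>0$ and $A<\infty$ such that, for all $N$, $e$ and $t>0$,*

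$$\mathbb P(f_N(e)>t)\le A\exp(-t^{1+\delta}/A).$$

THEOREM 5. *Under* (7), *$N^{-2}\operatorname{var}V_N\to\sigma^2\in(0,\infty)$, and $(V_N-\mathbb EV_N)/N$ converges in distribution to $\mathrm{Normal}(0,\sigma^2)$.*

2.5. *Outline of proof.* Parts 1 and 2 of the method are Proposition 7 and Lemma 8. Applied to the capacities they give Theorem 1. Applied to a load field, regarded as a system of capacities, they give Theorem 3.

For Theorem 4 we follow the $\ell^2$ norm of the load in a square as the square shrinks. In every environment it decays with some small exponent $\alpha>0$ (Lemma 12). In $L^p$, at scales above $\sqrt p$, it decays with any exponent $\beta<1/2$ (Lemma 14). The latter comes from translating a piece of the flow together with its environment. Concentration (Lemma 15) then yields $\|f_N(e)\|_p\le Cp^{(1-\alpha)/(2\beta)}$. Both decay estimates are needed to bring this exponent below 1. Theorem 5 follows from Theorems 3 and 4 and the Poincaré inequality.

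**3. From cuts to flows.**

3.1. *One block.* We use the following theorem of Okamura and Seymour [18].

*In a finite connected planar graph with nonnegative capacities, suppose that all demands are between vertices of the outer face. They can be carried if and only if, for every vertex set $W$, the total demand between $W$ and its complement is at most the capacity of the edges joining them.*

It suffices to check sets $W$ such that $W$ and its complement are both connected ([22], Chapter 70).

Let $S$ be a lattice rectangle, and call its boundary cycle the *rim*. For a rim edge $e$, let $m_e$ be its midpoint and $z_e$ the adjacent face of $S$. Let $T^S_\phi$ be the passage time using only faces of $S$. Given a norm $\nu$, put

$$\Delta_S(\phi)=\max_{e,e'}\big(\nu(m_{e'}-m_e)-T^S_\phi(z_e,z_{e'})\big)_+.$$

Deleting two rim edges $e,e'$ splits the rim into two arcs. Call a demand between rim vertices *$\nu$-bounded* if, for all $e\ne e'$, the total demand between the two arcs is at most $\nu(m_{e'}-m_e)$.

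LEMMA 6. *The vector equal to $\phi$ on the interior edges of $S$ and to $\Delta_S(\phi)$ on the rim carries every $\nu$-bounded demand.*

PROOF. Take $W$ with both sides connected. If the rim lies on one side, no demand is separated. Otherwise the edges leaving $W$ are those crossed by a simple dual cycle through the outer face. They consist of two rim edges $e,e'$ and the edges crossed by a dual path in $S$ from $z_e$ to $z_{e'}$. Their capacity is at least $2\Delta_S(\phi)+T^S_\phi(z_e,z_{e'})\ge\nu(m_{e'}-m_e)$. □

3.2. *Assembling the blocks.* Let $k\ge4$ and $M=N/k\ge2$. Divide the discrete torus by $k$ horizontal and $k$ vertical lattice lines, the *walls*, into rectangles with sides $\lfloor M\rfloor$ or $\lceil M\rceil$. Let $\mathcal P$ run over the $N^2$ translates of this partition, and call their rectangles *blocks*. A given edge lies in a wall for a fraction at most $C/M$ of the translates.

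PROPOSITION 7. *Let $\Pi$ be a continuum flow for $D$ on the torus, satisfying* (4). *For each block $S$, let $\phi_S$ be a vector supported on $S$ that carries every $\nu$-bounded demand. Then $D_N$ is carried by*

$$\hat\phi=N^{-2}\sum_{\mathcal P}\sum_{S\in\mathcal P}\phi_S+\frac Ck,\tag{8}$$

*where $C$ depends only on $D$. Only edges within distance $CM$ of the curves $N\gamma$ are used.*

PROOF. Dilate the curves by $N$ and multiply their mass by $N$. Condition (4) keeps its form. Label each curve by the vertices $v,w$ whose cells contain its endpoints. The labels then have distribution $D_N$.

Translate each curve by an independent random vector $\xi$ with a continuous density $\chi$ supported in the unit disc. For a segment $[y,y+x]$, the area formula for the map $(t,s)\mapsto y+sx-\gamma(t)$ gives

$$\mathbb E\,\#\{t:\gamma(t)+\xi\in[y,y+x]\}=\int_0^1\!\!\int_0^1\chi(y+sx-\gamma(t))\,|x\wedge\dot\gamma(t)|\,dt\,ds.$$

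Integrating over curves and using (4), we find that

$$\text{the translated curves meet }[y,y+x]\text{ with total mass at most }\nu(x),\tag{9}$$

counting multiplicity. In particular almost every translated curve meets the walls finitely often. It avoids lattice points and edge midpoints, because a Lipschitz curve has zero area. It meets the walls only transversally, because the values that a Lipschitz function takes where its derivative is zero or undefined form a null set.

Fix $\mathcal P$. Cut each curve at its wall crossings, and round each crossing to the nearest vertex of the wall. Apart from the first and last, the pieces define a demand on the rim of each block $S$.

This demand is $\nu$-bounded. Indeed, a piece joining the two arcs determined by $e,e'$ must meet the segment $[m_e,m_{e'}]$. Consecutive pieces lie in different blocks, so distinct pieces in $S$ meet that segment at distinct times, and (9) applies. We can therefore replace these pieces by lattice paths with load at most $\sum_S\phi_S$.

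It remains to attach the ends. From the source $v$, walk right until reaching a vertical wall, then along walls for at most $CM$ steps to the first rounded crossing. Treat the destination in the same way. If the curve has no crossing, join the two wall points along walls.

Each vertex sends and receives at most $C/N$. Hence the horizontal walks add at most $CM/N$ to any edge, and the walks along walls add at most $CM^2/N$ to a wall edge. Averaging the resulting path-flows over $\mathcal P$ gives (8). □

3.3. *Sufficiency in Theorem* 1. Let $\rho<\rho'<\lambda(D)$, and take a continuum flow for $\rho'D$ satisfying (4) with $\nu=\mu$.

First consider the torus. Every block lies in one of a bounded number of fixed squares of side $2N/3$, and in each of these the environment is distributed as on $\mathbb Z^2$. By (3), $\Delta^*=\max_S\Delta_S(\operatorname{cap})$ is $o(N)$ in probability, uniformly in $k$. Let $k\to\infty$ slowly enough that $M\to\infty$ and $\Delta^*/M\to0$ in probability. Lemma 6 and Proposition 7 show that $\rho'D_N$ is carried by

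$$\operatorname{cap}+C\Delta^*/M+C/k=\operatorname{cap}+o(1).$$

Multiply this flow by $\rho/\rho'$ and use $\operatorname{cap}\ge a$.

For the square, contract the curves toward the center by a factor $1-\varepsilon$ and multiply their mass by $1-\varepsilon$. This preserves (4). Regard the grid as part of a torus with i.i.d. capacities. Since $M=o(N)$, the construction routes the contracted demand inside the grid.

Join each original endpoint to the corresponding contracted one by moving first along a row and then along a column. These paths have length $O(\varepsilon N+1)$, and at both ends the volume per vertex is $O(1/N)$. They therefore add load $O(\varepsilon)+o(1)$. Taking $\varepsilon$ small finishes the proof. □

**4. From flows to cuts.**

4.1. *Edge lengths built from dual paths.*

LEMMA 8. *Fix $x\in\mathbb Z^2$ and $K\ge\|x\|_\infty$. For each face $z$ of a large torus, let $\gamma_z$ be a self-avoiding dual path from $z$ to $z+x$ that stays within sup-distance $K$ of $z$. Let $w(e)$ be the number of these paths crossing $e$. Then every path $\pi$ with displacement $y$ satisfies*

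$$\sum_{e\in\pi}w(e)\ge|x\wedge y|-C_K.$$

PROOF. Lift everything to the plane. Write $\langle\gamma,e\rangle$ for the signed number of crossings of an oriented edge $e$ by $\gamma$. Let $\sigma_z$ go from $z$ to $z+x$, first horizontally and then vertically. With a suitable sign convention, $\sum_z\langle\sigma_z,e\rangle=x\wedge e$.

Next, $\langle\gamma_z,e\rangle-\langle\sigma_z,e\rangle$ is, up to sign, the increment along $e$ of the winding number $\psi_z$ of the loop $\gamma_z-\sigma_z$. This function is bounded by $CK^2$ and vanishes beyond distance $K$ from $z$. So $\sum_z\psi_z$ is bounded by $CK^4$. Summing along $\pi$, the total signed number of crossings is $x\wedge y+O(K^4)$. The unsigned number is at least its absolute value. □

4.2. *Necessity in Theorem* 1. In the case of the square we again regard the grid as part of a torus. For $x\in\mathbb Z^2$ let $\gamma_z$ be a $T$-geodesic from $z$ to $z+x$, with ties broken by a translation-invariant rule. Its length is at most $(b/a)\|x\|_1$, so Lemma 8 applies.

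The variables $w(e)\operatorname{cap}(e)$ are bounded and stationary, and have finite range of dependence. Thus, for continuous $\varphi\ge 0$ evaluated at rescaled edge midpoints,

$$N^{-2}\sum_{e\in\mathcal G_N}\varphi(e/N)\,w(e)\operatorname{cap}(e)\to\mathbb ET(z,z+x)\int_\Omega\varphi\quad\text{in probability}.\tag{10}$$

Suppose that the probability of carrying $\rho D_N$ does not tend to zero. Along a subsequence we can then select deterministic environments that carry $\rho D_N$ and for which (10) holds for all $x\in\mathbb Z^2$ and a countable dense set of $\varphi$.

Rescale the paths of a feasible flow to constant-speed curves in $\Omega$ and divide their mass by $N$. The resulting measures $\Pi_N$ have bounded mass, and the integral of the Lipschitz constant is at most $2b$. Hence they are tight for the uniform topology. A subsequential limit $\Pi$ is a continuum flow for $\rho D$.

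For the dyadic partition $t_i=i2^{-j}$, define

$$\Phi_j(\gamma)=\sum_i\Big(\min_{[t_i,t_{i+1}]}\varphi\circ\gamma\Big)\,\big|x\wedge(\gamma(t_{i+1})-\gamma(t_i))\big|,$$

with increments computed in a lift. Apply Lemma 8 to each of the $2^j$ portions of each path, and use the capacity constraint. This shows that $\int\Phi_j\,d\Pi_N$ is at most the left side of (10) plus $o(1)$.

The function $\Phi_j$ is continuous and nonnegative, so $\int\Phi_j\,d\Pi$ is at most the right side of (10). Let $j\to\infty$. Fatou's lemma gives (4) with $\mathbb ET(z,z+x)$ in place of $\nu(x)$. Replace $x$ by $mx$, divide by $m$, and let $m\to\infty$. By homogeneity and continuity, (4) holds with $\nu=\mu$ for all real $x$. Hence $\rho\le\lambda(D)$, and Theorem 1 is proved. □

4.3. *Uniform demand.* Let $\Pi_0$ be the law of the straight segment with uniform starting point and independent displacement $U$. It is a continuum flow for the uniform demand, and it satisfies (4) with equality for $\nu=h$. Therefore $\lambda(D)\ge\min_{x\neq0}\mu(x)/h(x)$.

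For the converse put $\bar x=(x_1,-x_2)$ and note that

$$\tfrac12\big(|x\wedge y|+|\bar x\wedge y|\big)=\max(|x_1y_2|,|x_2y_1|).\tag{11}$$

In any continuum flow for $\rho$ times the uniform demand, the displacement $y$ is congruent modulo $\mathbb Z^2$ to a vector distributed as $U$. So $|y_i|\ge|U_i|$. Apply (4) with $\varphi=1$ to $x$ and to $\bar x$, and average. Since $\mu(\bar x)=\mu(x)$, formulas (11) and (5) give $\rho h(x)\le\mu(x)$. Thus $\lambda(D)=\min\mu/h$. By symmetry we may take $x=(1,s)$ with $0\le s\le1$, which proves Corollary 2. □

**5. The local limit.** Shortest-path routing gives load at most $1/4$ on every edge ([1], Lemma 6). Hence

$$\|f_N\|^2\le V_N\le CN^2,\qquad \mathbb Ef_N^2(e)\le C,\tag{12}$$

the second bound holding because all edges have the same law.

LEMMA 9. (i) *For $\phi\in\mathcal K_N$, $\|\phi-f_N\|^2\le\operatorname{cost}(\phi,c)-V_N$.*

(ii) *The optimal loads $f,f'$ for two environments $c,c'$ satisfy $\|f'-f\|\le\|(c'-c)f\|$.*

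PROOF. Minimality on a convex set gives $\langle cf,\phi-f\rangle\ge0$ for $\phi\in\mathcal K_N$. Expanding the square and using $c\ge1$ proves (i). Take $\phi=f'$ and add the corresponding inequality for $c'$. This gives

$$\langle(c-c')f,\,f'-f\rangle\ge\langle c'(f'-f),\,f'-f\rangle\ge\|f'-f\|^2,$$

and (ii) follows from the Cauchy–Schwarz inequality. □

LEMMA 10. *Some admissible load field $f$ has $J(f)\le\liminf N^{-2}\mathbb EV_N$.*

PROOF. By (12), along a subsequence attaining the lower limit, every $f_N(e)$ converges weakly in $L^2$ to some $f(e)$. Testing against local functions and using the symmetry of the torus shows that $f$ commutes with translations. The bound on $J(f)$ follows from weak lower semicontinuity.

Fix $x$, and let $T^K$ be the passage time restricted to dual paths within sup-distance $K$ of their starting face. Apply Lemma 8 to the minimizing paths for the weights $f_N$, and integrate over an optimal path-flow, whose total mass is $N$. We obtain

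$$\sum_zT^K_{f_N}(z,z+x)=\sum_ew(e)f_N(e)\ge\int|x\wedge y(\pi)|\,d\pi-C_KN,$$

where $d\pi$ denotes the path-flow and $y(\pi)$ the displacement. By reflection symmetry, the expectation of the left side is unchanged when $x$ is replaced by $\bar x$. Averaging with (11), as in Section 4.3, gives

$$\liminf_N\mathbb ET^K_{f_N}(z,z+x)\ge h(x).$$

The map $\phi\mapsto\mathbb ET^K_\phi(z,z+x)$ is concave and continuous on nonnegative vectors in $L^2$, so it is weakly upper semicontinuous. Hence $\mathbb ET^K_f(z,z+x)\ge h(x)$. Let $K\to\infty$. □

LEMMA 11. *For every admissible $f$ there are random vectors $\hat f_N\in\mathcal K_N$, commuting with translations of the torus, such that $\hat f_N(e)\to f(e)$ in $L^2$ for every $e$.*

PROOF. Take $\nu=h$, and let $k\to\infty$ and $M\to\infty$. We first show that, for blocks $S$ in $\mathbb Z^2$,

$$\|\Delta_S(f)\|_2=o(M).\tag{13}$$

Translation by a nonzero vector is ergodic for the environment. So the subadditive ergodic theorem and (6) give

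$$M^{-1}\big(h(z'-z)-T_f(z,z')\big)_+\to0\quad\text{in probability}$$

whenever $z'-z=Mx+O(1)$ for a fixed rational $x$.

Apply this to a net of spacing about $M/j$ in the ring of faces adjacent to the rim. Every face of that ring is joined to the net by at most $CM/j$ steps along the ring. By Cauchy–Schwarz, all these connections simultaneously have weight at most

$$\Big(\frac{CM}j\sum_{e\text{ crossed by the ring}}f^2(e)\Big)^{1/2},$$

whose mean is at most $CMj^{-1/2}$. Since $j$ is arbitrary and $T_f^S\ge T_f$, we get $\Delta_S(f)/M\to0$ in probability. It is also bounded, which proves (13).

Let $c_S$ denote the environment on $S$. Define $\phi_S=\mathbb E[f\mid c_S]$ on the interior edges and $\phi_S=\mathbb E[\Delta_S(f)\mid c_S]$ on the rim. By Lemma 6 and convexity, $\phi_S$ carries every $h$-bounded demand. It depends only on $c_S$, so it makes sense on the torus. Apply Proposition 7 to $\Pi_0$, and let $\hat f_N$ be the vector (8).

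At a fixed edge $e$, the rim terms contribute $o(1)$ in $L^2$, by (13) and Minkowski's inequality. For all but a fraction $CR/M$ of the translates, the block containing $e$ contains every edge within distance $R$ of $e$. For such blocks $\|\phi_S(e)-f(e)\|_2$ is uniformly small when $R$ is large, by martingale convergence. The remaining interior terms are bounded in $L^2$. Hence $\hat f_N(e)\to f(e)$. □

PROOF OF THEOREM 3. Lemma 11 gives $\limsup N^{-2}\mathbb EV_N\le J(f)$ for every admissible $f$. Together with Lemma 10, this shows that $J$ has a minimizer and that $N^{-2}\mathbb EV_N$ converges to the minimum. For any minimizer $f$, Lemmas 9(i) and 11 give $N^{-2}\mathbb E\|\hat f_N-f_N\|^2\to0$. By translation invariance, $f_N(e)\to f(e)$ in $L^2$. This also proves uniqueness. □

**6. The tail bound.** Write $f=f_N$ and $G=1+f$. Let $S_r$ be the set of edges inside $[-r,r]^2$, and put

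$$X_r=\|G1_{S_r}\|.$$

Both rerouting arguments below start in the same way. Fix an optimal path-flow and an integer $s$, and consider the maximal stretches of its paths inside $[-s,s]^2$. The mass of stretch ends at a vertex $v$ is at most

$$m(v)+2/N,\tag{14}$$

where $m(v)$ is the total load on the edges at $v$ that leave the square. In particular $m$ is supported on the boundary.

6.1. *Decay in every environment.*

LEMMA 12. *There is $\alpha\in(0,\frac14)$, depending only on $\Lambda$, such that for $1\le R\le N/10$ and every $H\subset S_R$,*

$$\|G1_H\|\le C\,(|H|/R^2)^{\alpha/2}X_{4R}.$$

PROOF. We first prove a reverse Hölder inequality. For integers $r\ge1$ with $3r<N/2$, and with any vertex as center,

$$r^{-2}\sum_{S_r}G^2\le C\Big(r^{-2}\sum_{S_{3r}}G^{4/3}\Big)^{3/2}.\tag{15}$$

By averaging, choose $s\in[r,2r]$ with $\sum_vm(v)^{4/3}\le Cr^{-1}\sum_{S_{3r}}G^{4/3}$. Replace every stretch by a route through a uniformly random vertex of the square. For each of the two legs, use a monotone lattice path within distance 2 of the straight segment.

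A leg from $v$ uses the edge $e$ only if the random vertex lies in a cone of opening $C/(1+|e-v|)$. The new load on $e\in S_s$ is therefore at most

$$C\sum_v\frac{m(v)}{1+|e-v|}+C,$$

the last term accounting for the $2/N$ in (14).

At depth $t$ from one side of the square, the contribution of that side is bounded by a constant times the convolution of $m$ with $j\mapsto(1+t+|j|)^{-1}$. This kernel has $\ell^{4/3}$ norm at most $C(1+t)^{-1/4}$. By Young's inequality, summed over $t\le Cr$, the squared $\ell^2$ norm of the new load is at most

$$Cr^{1/2}\Big(\sum_v m(v)^{4/3}\Big)^{3/2}+Cr^2.$$

Loads outside $S_s$ are unchanged, so optimality bounds $\sum_{S_s}f^2$ by $\Lambda$ times this quantity. That proves (15).

We now use Gehring's lemma in the following form ([11], Chapter V). Suppose that $F\ge0$ lies in $L^2$ of a square $Q_0$, that $\tau>1$, and that the $L^2$ mean of $F$ on $Q$ is at most $B$ times its $L^{4/3}$ mean on the concentric square $\tau Q$, whenever $\tau Q\subset Q_0$. Then, for some $q>2$, its $L^q$ mean on $\frac12Q_0$ is at most $C$ times its $L^2$ mean on $Q_0$. Here $q$ and $C$ depend only on $B$ and $\tau$. The value of $\tau$ is immaterial, by a covering argument.

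Take $Q_0=[-3R,3R]^2$, and let $F(y)$ be the maximum of $G$ over the edges at the vertex nearest to $y$. The hypothesis follows from (15) for squares of side at least 1. For smaller squares it holds because $F$ is constant on unit cells. Consequently

$$\Big(R^{-2}\sum_{S_R}G^q\Big)^{1/q}\le CX_{4R}/R.$$

Hölder's inequality gives the lemma for any $\alpha\le1-2/q$. □

6.2. *Moving a piece of the environment.* Fix $100\le R\le N/10$. Let $\mathbb E'$ denote expectation conditional on the environment outside $S_R$.

LEMMA 13. *For $1/R\le\theta\le1/100$,*

$$\mathbb E'X_{\theta R}^2\le C\theta\log^2(1/\theta)\;\mathbb E'X_R^2,$$

*with $C$ independent of $\theta$.*

PROOF. Put $u(e)=(\mathbb E'G^2(e))^{1/2}$ and $\mathcal E=\mathbb E'X_R^2=\sum_{S_R}u^2$. We claim that for $\zeta=(\eta,\eta)$, with $\eta$ an integer in $[1,R/20]$,

$$\sum_{e\in S_{R/4}}\big(u(e+\zeta)-u(e)\big)^2\le C\,\frac\eta R\,\mathcal E.\tag{16}$$

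For an integer $s\in[R/2,3R/4]$, let $\Gamma$ be the set of edges within sup-distance $3\eta$ of the boundary of $[-s,s]^2$. By averaging, we can choose $s$, depending only on the outside environment, so that

$$\sum_\Gamma u^2+\eta\sum_{e\text{ leaving }[-s,s]^2}u^2(e)\le C\frac\eta R\,\mathcal E.\tag{17}$$

Define a new environment $c'$ by $c'(e+\zeta)=c(e)$ for $e\in S_s$. Put the overwritten values, in any fixed order, on the vacated edges, and leave all other edges alone. This permutes values within $S_R$, so $c'$ has the same conditional law as $c$.

Translate every stretch by $\zeta$. Reconnect each of its ends $v$ to $v+\zeta$ by the staircase of alternating right and up steps. The result is a path-flow for the same demand. Call its load $\phi$.

The staircases through a given edge start on one diagonal, which meets the boundary of the square at most twice. So the part $m$ of (14) produces a load supported in $\Gamma$, with squared norm at most $C\eta\sum_v m(v)^2$. The part $2/N$ produces at most $2\eta/N$ on each edge of $S_R$.

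Away from the boundary layer, and apart from this last small load, each term of $\operatorname{cost}(\phi,c')$ equals a different term of $\operatorname{cost}(f,c)$. Therefore

$$\operatorname{cost}(\phi,c')\le\operatorname{cost}(f,c)+C\sum_\Gamma f^2+C\eta\sum_vm(v)^2+C\frac\eta RX_R^2.$$

Let $f'$ be the optimal load for $c'$. The two optimal costs have the same conditional mean. Lemma 9(i) and (17) thus give

$$\mathbb E'\|\phi-f'\|^2\le C\frac\eta R\,\mathcal E.$$

For $e\in S_{R/4}$ we have $|\phi(e+\zeta)-f(e)|\le2\eta/N$, and $\mathcal E\ge R^2$. Also $f'$ has the conditional law of $f$. The triangle inequality in $L^2$ now proves (16).

Set $\eta_0=\lceil3\theta R\rceil$. Let $A_j$ be the union of the disjoint sets $S_{\theta R}+i(\eta_0,\eta_0)$ for $0\le i<2^j$, and put $a_j=\|u1_{A_j}\|$. Let $J$ be the largest integer with $2^J\eta_0\le R/20$, so that $2^J$ is of order $1/\theta$.

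For $j<J$, the set $A_{j+1}$ consists of $A_j$ and one translate of it. Hence (16) gives

$$a_{j+1}\ge\sqrt2\,a_j-C(2^j\theta\mathcal E)^{1/2}.$$

Divide by $2^{(j+1)/2}$ and sum over $j<J$. We obtain

$$a_0\le2^{-J/2}\mathcal E^{1/2}+CJ(\theta\mathcal E)^{1/2},$$

as required. □

LEMMA 14. *For each $\beta<1/2$ there is $C_\beta$ such that, whenever $p\ge2$ and $C_\beta\sqrt p\le r_0\le r\le N/10$,*

$$\|X_{r_0}\|_p\le C_\beta\,(r_0/r)^\beta\,\|X_r\|_p.$$

PROOF. Fix a small $\theta$ and put $\theta_*=\theta^{1/2}\log(1/\theta)$. Condition on the environment outside $S_R$. Let $Y$ be the minimum of $X_{4R}$ over all values of the environment in $S_R$. Lemma 9(ii) gives $Y\le X_{4R}\le\Lambda Y$. By Lemma 13, the event $\mathcal A=\{X_{\theta R}\le C\theta_*Y\}$ has conditional probability at least $1/2$, for a suitable $C$.

Let $n=|S_R|$. For a product measure on $n$ coordinates, the Hamming distance satisfies [17]

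$$\mathbb P(\mathcal A)\,\mathbb P\big(\operatorname{dist}(\cdot,\mathcal A)\ge t\big)\le e^{-t^2/(2n)}.$$

Thus, except with conditional probability $2e^{-\varepsilon^2n/2}$, the environment differs from a member of $\mathcal A$ on at most $\varepsilon n$ edges. In that case Lemmas 9(ii) and 12 give

$$X_{\theta R}\le C\theta_*Y+C\varepsilon^{\alpha/2}Y.$$

Choose $\varepsilon$ with $\varepsilon^{\alpha/2}\le\theta_*$. On the exceptional event use $X_{\theta R}\le\Lambda Y$. If $R\ge C_\theta\sqrt p$, it follows that $\mathbb E'X_{\theta R}^p\le(C\theta_*Y)^p$, and hence

$$\|X_{\theta R}\|_p\le C\theta_*\|X_{4R}\|_p,$$

with $C$ independent of $\theta$. Now fix $\theta$ so that $C\theta_*\le(\theta/4)^\beta$ and iterate, using that $X_r$ increases with $r$. □

6.3. *A concentration inequality.* From here on assume (7). Put $m_p=\|G(e)\|_p$, which is finite by (12).

LEMMA 15. *For $p\ge2$ and $1\le r\le N/10$,*

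$$\|X_r\|_p\le Cr+C\sqrt p\;r^{2/p}\,m_p.$$

PROOF. Let $L$ be the Lipschitz constant of $g$. By Lemma 9(ii), $f$ is a Lipschitz function of $Z=(Z_e)$. Wherever its Jacobian exists, it has the form $A\operatorname{diag}(f)$, with $A$ of operator norm at most $L$.

Let $X^v$ be the analog of $X_r$ centered at the vertex $v$. Then $\partial_eX^v=f(e)\xi_v(e)$, where $\xi_v=A^{\mathsf T}b_v$ and $b_v$ is a unit vector supported on $S_r+v$. Writing $A_e$ for the column of $A$ indexed by $e$, we have

$$\sum_e\xi_v^2(e)\le L^2,\qquad\sum_v\xi_v^2(e)\le\sum_v\|A_e1_{S_r+v}\|^2\le Cr^2L^2.$$

The first bound and Jensen's inequality give

$$\|\nabla X^v\|^p\le L^{p-2}\sum_ef^p(e)\,\xi_v^2(e).$$

Sum over $v$, apply the second bound, and take expectations. By translation invariance,

$$\mathbb E\|\nabla X_r\|^p\le Cr^2L^pm_p^p.$$

For a Lipschitz function of independent standard normals, $\|X-\mathbb EX\|_p\le C\sqrt p\,(\mathbb E\|\nabla X\|^p)^{1/p}$ [19]. Finally $\mathbb EX_r\le Cr$ by (12). □

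6.4. *Completing the proof of Theorem* 4. By (12) we may assume that $N$ is large. Choose $\beta$ with $(1-\alpha)/2<\beta<1/2$, so that $\beta>\alpha$. For large $p$ put

$$r_0=C_\beta\sqrt p,\qquad r=B\,p^{(1+\beta-\alpha)/(2\beta)},$$

where $B\ge C_\beta$ is a constant to be chosen. Lemma 12, with $H$ a single edge, gives $m_p\le Ct^{-\alpha}\|X_t\|_p$ for $1\le t\le N/10$.

If $r\le N/10$, Lemmas 14 and 15 give

$$m_p\le Cr_0^{\beta-\alpha}r^{-\beta}\big(r+\sqrt p\,r^{2/p}m_p\big).$$

The coefficient of $m_p$ on the right is $CB^{-\beta}r^{2/p}$. It is at most $1/2$ if we fix $B$ large and then take $p$ large. Therefore

$$m_p\le Cr_0^{\beta-\alpha}r^{1-\beta}\le Cp^{(1-\alpha)/(2\beta)}.\tag{18}$$

If $r>N/10$, use Lemmas 12 and 14 at the scales $\min(r_0,N/10)$ and $N/10$, the latter lemma being unnecessary when these coincide. Since $X_{N/10}\le CN$ by (12), we again get (18).

The exponent in (18) is less than 1. Write it as $1/(1+\delta)$. Markov's inequality, with $p$ a small multiple of $t^{1+\delta}$, proves the theorem. □

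**7. The central limit theorem.** The minimizer $f_N$ is unique and continuous in $c$. So $V_N$ is a continuously differentiable function of $c$, with gradient $f_N^2$. In the Gaussian variables,

$$\partial_eV_N=g'(Z_e)f_N^2(e).$$

By Theorems 3 and 4, $f_N^2(e)\to f_\infty^2(e)$ in $L^2$.

Fix $M$. Divide the edges of the torus into $\lfloor N/M\rfloor^2$ translates $B$ of the edge set of an $M\times M$ box, with $O(MN)$ edges left over. Put

$$W_B=\mathbb E[V_N\mid Z_B]-\mathbb EV_N.$$

These variables are i.i.d. and centered. For $e\in B$ we have $\partial_eW_B=g'(Z_e)\,\mathbb E[f_N^2(e)\mid Z_B]$. The Gaussian Poincaré inequality gives

$$\limsup_NN^{-2}\operatorname{var}\Big(V_N-\sum_BW_B\Big)\le\varepsilon_M:=\frac{L^2}{M^2}\sum_{e\in B}\big\|f_\infty^2(e)-\mathbb E[f_\infty^2(e)\mid Z_B]\big\|_2^2.\tag{19}$$

Most edges of a large box are far from its boundary, so $\varepsilon_M\to0$ by martingale convergence.

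For the box at the origin, the gradient of $W_B$ converges in $L^2$ as $N\to\infty$. By the Poincaré inequality, so does $W_B$. The Lindeberg theorem therefore shows that $N^{-1}\sum_BW_B$ converges to a centered normal law, and that its variance converges to the variance $\sigma_M^2$ of that law. By (19), $\sigma_M$ converges to some $\sigma$, and both limits in Theorem 5 follow.

It remains to show that $\sigma>0$. Bessel's inequality and Gaussian integration by parts give

$$\operatorname{var}V_N\ge\sum_e\big(\mathbb E[g'(Z_e)f_N^2(e)]\big)^2.$$

By Lemma 9(ii), resampling $Z_e$ changes $f_N(e)$ by a factor of at most $\Lambda$. Each expectation on the right is thus at least $\Lambda^{-2}\,\mathbb Eg'(Z_e)\,\mathbb Ef_N^2(e)$. Here $\mathbb Eg'(Z_e)>0$. Also $\mathbb Ef_N(e)\ge1/4-o(1)$, since no route is shorter than the graph distance between its ends. This proves Theorem 5. □

**8. Discussion.** We begin with the scope of the results and then turn to earlier work.

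1. Theorem 1 does not assert that a single cut is always the bottleneck. Splitting the torus into two equal bands gives $\rho_0\le4\mu(1,0)$. By (1),

$$3\mu(1,0)\le\rho_0\le4\mu(1,0),$$

and the upper bound is attained exactly when $\mu(1,s)\ge(1+s^2/3)\,\mu(1,0)$ for all $s\in[0,1]$. The Euclidean and $\ell^1$ norms satisfy this inequality. We have not proved it for any nondegenerate capacity law. The tightness of the obvious cut is thus a question about curvature of the limit shape.

2. Planarity is essential, even without disorder. Add to $\mathbb Z^3$ all edges in direction $(1,1,1)$, and give every edge unit capacity. Cuts with normal $n$ have capacity $|n_1|+|n_2|+|n_3|+|n_1+n_2+n_3|$. By Hlawka's inequality this is at least $|n_1+n_2|+|n_2+n_3|+|n_3+n_1|$. So uniform unit streams in the directions $(1,1,0)$, $(0,1,1)$ and $(1,0,1)$ satisfy every local cut condition. Yet each of these displacements has graph length two. The streams need capacity six per vertex, and only four is available.

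3. Comments 6 and 7 of [1] ask whether optimal traffic crosses large blocks in a geometrically natural way, independent of the cost distribution, and whether it takes the short way around the torus. The flows of Lemma 11 are asymptotically optimal and do both: in every block they carry the demand induced by $\Pi_0$. Theorem 3 also gives a precise form to the infinite-lattice optimization problem suggested in Comment 12 there.

4. For one commodity, the link with first passage percolation goes back to Grimmett and Kesten [15]. Continuum limits were obtained by Garet [10] in the plane and by Cerf and Théret [6] in all dimensions. Gladbach, Maas and Portinale [12] homogenize nonlinear minimum-cost flows on stationary random graphs, with prescribed divergence rather than prescribed source-destination pairs. Continuum traffic described by measures on curves appears in Carlier, Jimenez and Santambrogio [5]. It is derived from deterministic lattices by Baillon and Carlier [3].

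5. For general multicommodity flows, cuts give approximations within logarithmic factors [16]. The exact combinatorial input here is the theorem of [18]. Its use to compare planar networks through their cut functions is known in the theory of vertex sparsifiers [14]. A closely related exact result is Schrijver's theorem on circulations with prescribed homotopy classes in graphs on surfaces [21]. Theorem 1 can be viewed as a random, macroscopic counterpart in which endpoints are prescribed instead.

6. Combining a concentration inequality with a weak regularity estimate to bound moments is a method from quantitative homogenization; see Gloria and Otto [13] and, for nonlinear systems, Fischer and Neukamm [9]. Those works concern elliptic equations, whereas our constraint set couples $N^4$ commodities. Routing through a random intermediate vertex is due to Valiant and Brebner [23]. Lemma 13 is a probabilistic version of the translation method that gives half a derivative in variational problems [20]. Central limit theorems for effective conductance, the one-commodity quadratic problem, are known; see [4] and, for general ellipticity contrast, [8]. Deducing normality from locality of derivatives, as in Section 7, is in the spirit of Chatterjee [7].

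7. Assumption (7) enters the tail bound only through Lemma 15. We do not know how to replace that lemma for discrete laws, nor how to treat cost factors that approach zero. Other open problems are the fluctuations of the maximal feasible intensity, and whether the local cut condition fails to be sufficient for every nondegenerate i.i.d. capacity law on $\mathbb Z^3$.

## REFERENCES

[1] ALDOUS, D. (2007). Optimal flow through the disordered lattice. *Ann. Probab.* **35** 397–438.

[2] AUFFINGER, A., DAMRON, M. and HANSON, J. (2017). *50 Years of First-Passage Percolation*. Amer. Math. Soc.

[3] BAILLON, J.-B. and CARLIER, G. (2012). From discrete to continuous Wardrop equilibria. *Netw. Heterog. Media* **7**.

[4] BISKUP, M., SALVI, M. and WOLFF, T. (2014). A central limit theorem for the effective conductance: Linear boundary data and small ellipticity contrasts. *Comm. Math. Phys.* **328**.

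[5] CARLIER, G., JIMENEZ, C. and SANTAMBROGIO, F. (2008). Optimal transportation with traffic congestion and Wardrop equilibria. *SIAM J. Control Optim.* **47**.

[6] CERF, R. and THÉRET, M. (2014). Maximal stream and minimal cutset for first passage percolation through a domain of $\mathbb R^d$. *Ann. Probab.* **42**.

[7] CHATTERJEE, S. (2019). Central limit theorem for the free energy of the random field Ising model. *J. Stat. Phys.* **175**.

[8] ROSSIGNOL, R. (2016). Noise-stability and central limit theorems for effective resistance of random electric networks. *Ann. Probab.* **44**.

[9] FISCHER, J. and NEUKAMM, S. (2021). Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems. *Arch. Ration. Mech. Anal.* **242**.

[10] GARET, O. (2009). Capacitive flows on a 2D random net. *Ann. Appl. Probab.* **19**.

[11] GIAQUINTA, M. (1983). *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*. Princeton Univ. Press.

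[12] GLADBACH, P., MAAS, J. and PORTINALE, L. (2024). Stochastic homogenisation of nonlinear minimum-cost flow problems. arXiv:2412.05217.

[13] GLORIA, A. and OTTO, F. (2011). An optimal variance estimate in stochastic homogenization of discrete elliptic equations. *Ann. Probab.* **39**.

[14] GORANCI, G., HENZINGER, M. and PENG, P. (2020). Improved guarantees for vertex sparsification in planar graphs. *SIAM J. Discrete Math.* **34**.

[15] GRIMMETT, G. and KESTEN, H. (1984). First-passage percolation, network flows and electrical resistances. *Z. Wahrsch. Verw. Gebiete* **66**.

[16] LEIGHTON, T. and RAO, S. (1999). Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *J. ACM* **46**.

[17] MCDIARMID, C. (1998). Concentration. In *Probabilistic Methods for Algorithmic Discrete Mathematics*. Springer.

[18] OKAMURA, H. and SEYMOUR, P. D. (1981). Multicommodity flows in planar graphs. *J. Combin. Theory Ser. B* **31** 75–81.

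[19] PISIER, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis. Lecture Notes in Math.* **1206**. Springer.

[20] SAVARÉ, G. (1998). Regularity results for elliptic equations in Lipschitz domains. *J. Funct. Anal.* **152**.

[21] SCHRIJVER, A. (1991). Decomposition of graphs on surfaces and a homotopic circulation theorem. *J. Combin. Theory Ser. B* **51**.

[22] SCHRIJVER, A. (2003). *Combinatorial Optimization: Polyhedra and Efficiency*. Springer.

[23] VALIANT, L. G. and BREBNER, G. J. (1981). Universal schemes for parallel communication. In *Proc. 13th ACM Symposium on Theory of Computing*.
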